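\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\UU}{\mathbb U}\newcommand{\FF}{\mathbb F}
\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}\newcommand{\sC}{\mathscr C}\newcommand{\sV}{\mathscr V}
\newcommand{\Mb}{\overline{\mathcal M}}\newcommand{\one}{\mathbf 1}
\newcommand{\LG}{\mathrm{LG}}\newcommand{\CY}{\mathrm{CY}}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mon}{Mon}\DeclareMathOperator{\av}{av}\DeclareMathOperator{\Jac}{Jac}
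\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\End}{End}

\begin{document}
\title{The Landau--Ginzburg/Calabi--Yau transformations of the mirror quintic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all symplectic transformations which realize the Landau--Ginzburg/Calabi--Yau correspondence for the mirror quintic. Every solution in genus zero is a solution in all genera, and the solutions are exactly the isometries between the two $\widehat\Gamma$--lattices which preserve a certain quadratic form modulo two. Each of them is induced by an equivalence between matrix factorizations and coherent sheaves. The converse is false: equivalences induce every isometry, while the solutions form one coset of a subgroup of index $2^{101}(2^{102}-1)$.
\end{abstract}
\maketitle

The Landau--Ginzburg/Calabi--Yau (LG/CY) conjecture of Chiodo and Ruan \cite{CR} has two parts. The first asks for a symplectic transformation $\UU$ which, after analytic continuation, identifies the genus zero FJRW theory of a singularity with the genus zero Gromov--Witten (GW) theory of the corresponding Calabi--Yau. The second asks that the quantization of $\UU$ identify the two theories in every genus. These are existence statements, and $\UU$ is not unique. As is pointed out in \cite{LPS}, two transformations with the same effect in genus zero might even have different effects in higher genus. In this paper we find all solutions of both parts for the mirror quintic.

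\subsection{The quintic}
For the Fermat quintic, the first part was proven in \cite{CR}. Chiodo, Iritani and Ruan \cite{CIR} showed that the transformation is induced, through the $\widehat\Gamma$--integral structures, by Orlov's equivalence between matrix factorizations and coherent sheaves. Genus one is due to Guo and Ross \cite{GR}. The correspondence in all genera has recently been obtained by Chang, Chao and Fan \cite{CCF} and, in polynomial form, by Guo, Janda and Ruan \cite{GJR}.

\subsection{The mirror quintic}
Let $W=x_1^5+\dots+x_5^5$, $G_{max}=\mu_5^5$ and $G=G_{max}\cap\SL_5$. The mirror quintic is the orbifold $\cW=[\{W=0\}/(G/\mu_5)]$. Priddis and Shoemaker \cite{PS} constructed a transformation identifying one--parameter ``small slices'' of the genus zero theories of $(W,G)$ and $\cW$. This was extended to other Fermat pairs in \cite{LPS} and related to Orlov's equivalence in \cite{Sh}. In higher genus, the pair $(W,G_{max})$ is treated in \cite{IMRS}, and \cite{CCF} states an extension to all diagonal quotients, along one path. In each case a transformation is produced by continuation in one variable.

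The mirror of $\cW$, however, is the family of all quintic three--folds. Let $\cU$ be the space of smooth quintic forms in five variables. Let $K^\LG$ and $K^\CY$ be the numerical Grothendieck groups of graded matrix factorizations of $(W,G)$ and of coherent sheaves on $\cW$. These are unimodular alternating lattices of rank $204$. Each carries a refinement $q$ of the Euler form to a quadratic form modulo two, with value $1$ on the Koszul factorizations, respectively on the ambient line bundles.

\begin{theorem}[= Theorem \ref{t:main}]
Let $\UU$ be a degree--preserving symplectic transformation from the Givental space of $(W,G)$ to that of $\cW$. The following are equivalent.
\begin{enumerate}
\item $\UU$ realizes the LG/CY correspondence in genus zero.
\item $\UU$ realizes it in all genera.
\item $\UU$ is parallel transport along a path in $\cU$.
\item $\UU$ is induced by an isometry $K^\LG\to K^\CY$ preserving $q$.
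\item $\UU$ is induced by an equivalence of categories preserving $q$.
\end{enumerate}
\end{theorem}

So the correspondence holds in all genera and all $101$ K\"ahler parameters along every path, and there are no other solutions. In view of \cite{CIR} one would like to delete the condition on $q$ from (5). This is impossible.

\begin{theorem}[= Theorem \ref{t:equiv}]
Every isometry $K^\LG\to K^\CY$ is induced by an equivalence of categories. Those preserving $q$ form one coset of a subgroup of index $2^{101}(2^{102}-1)$ in $\Sp(204,\ZZ)$.
\end{theorem}

As in \cite{PS}, we consider narrow insertions on the LG side and even ones on the CY side. We do not treat other groups $G$.

The implication $(3)\Rightarrow(2)$ does not use \cite{CCF} or \cite{GJR}. Both theories extend to the moduli of $\ZZ/5$--covers, in the spirit of \cite{JKK}. Their averages over all covers are the generically semisimple theories of \cite{IMRS}, and we show that such an extension is determined by its average. The mechanism is that a power of a curve has cohomology in only one degree with coefficients in a nontrivial character, as in Deligne's approach to geometric class field theory. The implication $(1)\Rightarrow(3)$ rests on Beauville's computation of the monodromy group \cite{Be} and on Voisin's generic Torelli theorem \cite{Vo}. The lattices are compared using Iritani's theorem \cite{Ir}. The equivalences which change $q$ come from two explicit rigid cubic curves. Lagrangian analogues of such curves appear in \cite{MR}.

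\section{LG--theory and Gromov--Witten theory on cyclic covers}

\subsection{State spaces}
All degrees are complex degrees, and $\square$ stands for $\LG$ or $\CY$. For $h\in G_{max}$ write $h_k=e^{2\pi i\Theta_k}$ with $0\le\Theta_k<1$.

Let $V^\LG$ be the state space of $(W,G_{max})$ \cite{FJR}. It has a basis $\phi_h$, indexed by the $h$ with all $h_k\neq1$, and $\deg\phi_h=\sum\Theta_k-1$. Let $V^\CY$ be the Chen--Ruan cohomology of $\cX=[\{W=0\}/(G_{max}/\mu_5)]$, with five times its usual pairing. An element $h$ with $j\ge2$ entries equal to $1$ contributes $H^*(\PP^{j-2})$, shifted by $\sum\Theta_k$. Both spaces have dimension $1024$. Their parts of integer degree have dimension $204$. They are the narrow state space of $(W,G)$ and $H^{even}_{CR}(\cW)$.

\subsection{Moduli of covers}
Let $(C,p_1,\dots,p_n)$ be a smooth curve, and let $m_i\in\ZZ/5$ have sum zero. The classes $\varphi\in H^1(C\setminus\{p_i\},\ZZ/5)$ with residues $m_i$ form a torsor under $H_1(C,\ZZ/5)$. The Dehn twist about a loop $c$, and the motion of $p_i$ along $c$, act by
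\begin{equation}\label{e:twist}
\varphi\mapsto\varphi\pm\varphi(c)[c],\qquad \varphi\mapsto\varphi\pm m_i[c].
\end{equation}
Let $\Mb^\sharp_{g,n}(m)$ be the normalization of $\Mb_{g,n}$ in the cover formed by these torsors. It has quotient singularities, and its coarse space is that of the moduli of twisted $\mu_5$--covers. Its points over a nodal curve are the orbits of the twists about the vanishing cycles. The same construction applies to Hassett's spaces of weighted curves \cite{Ha}. We write $\av$ for push--forward to the base divided by the degree.

For a stable graph $A$, let $Z_A$ be the pullback of the cover to the product $\Mb_A$ of the moduli spaces of the vertices. Translations by the vanishing cycles $[c_e]$ generate an action of $H^1(A,\ZZ/5)$ on $Z_A$, which we call \emph{regluing}. The quotient is the disjoint union, over the residues at the nodes, of the products of the covers attached to the vertices.

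\subsection{$\ZZ/5$--theories}
Let $V$ be a finite--dimensional space over a field $\Bbbk\supset\CC$, graded by $\frac15\ZZ_{\ge0}$, with $V_0=\Bbbk\one$ and a nondegenerate symmetric pairing $\eta$ of degree $3$.

\begin{definition}
A \emph{$\ZZ/5$--theory} on $V$ is a symmetric multilinear family of classes
\[
\Omega_{g,n}(v_1,\dots,v_n)\in H^{2D}(\Mb^\sharp_{g,n}(m),\Bbbk),\qquad m_i=5\deg v_i,\quad D=3g-3+\sum\deg v_i,
\]
defined to be zero if $D\notin\ZZ$, with the following properties.
\begin{enumerate}
\item[(i)] Inserting $\one$ is pullback by the forgetful map, and $\Omega_{0,3}(u,v,\one)=\eta(u,v)$.
\item[(ii)] If $A$ has one edge, the average of $\Omega|_{Z_A}$ over regluing is the contraction of the vertex classes with $\eta^{-1}$.
\end{enumerate}
\end{definition}

Then $\Lambda=5^g\av\Omega$ is a homogeneous cohomological field theory (CohFT), the \emph{underlying} CohFT. It equals $\Omega$ in genus zero. For inputs of integer degree we write $\Omega^0$ for the restriction of $\Omega$ to the copy $\{\varphi=0\}$ of $\Mb_{g,n}$.

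There are two examples. A $W$--structure $(\mathcal L_1,\dots,\mathcal L_5)$ for $G_{max}$ defines a cover, because $\bigotimes\mathcal L_k\otimes\omega_{\log}^{-1}$ is a fifth root of $\cO$. Let $\Omega^\LG$ be $625^g$ times the average of the product of the five Witten classes over the $W$--structures defining a given cover. Property (ii) follows from factorization and Ramond vanishing for Witten's class on the moduli of spin curves \cite{Po}. Next, a stable map to $\cX$ defines a cover by pulling back $\cW\to\cX$. Let $\Omega^\CY$ be five times the push--forward of the virtual class capped with the evaluation classes, summed with Novikov variables. Property (ii) is the splitting axiom of \cite{AGV}. In these examples $\Lambda$ is the theory of $(W,G_{max})$ or, up to the factor $5^{1-g}$, of $\cX$. The classes $\Omega^0$ are those of $(W,G)$ and of $\cW$.

We use three operations.
\begin{itemize}
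\item \emph{Rescaling} by $\lambda$ replaces $(\eta,\Omega_{g,n})$ by $(\lambda\eta,\lambda^{1-g}\Omega_{g,n})$.
\item The \emph{shift} by $\tau\in V_1$ is $\Omega_\tau=\sum_k\pi_*\Omega(\dots,\tau^{\otimes k})/k!$.
\item Let $R:V[z]\to V'[z]$ be a graded isometry for the pairings $\eta(u(-z),v(z))$, with $R\one=\one$. Then $R\cdot\Omega$ is Givental's graph sum, with $R^{-1}(-\psi)$ on the legs and
\[
\frac{\eta^{-1}-\big(R^{-1}(-\psi')\otimes R^{-1}(-\psi'')\big)\eta'^{-1}}{\psi'+\psi''}
\]
on the edges. The term of a graph $A$ is pulled back to $Z_A$ and pushed forward from there.
\end{itemize}
The usual verification of the axioms \cite[\S2]{PPZ} applies, since it only intersects boundary strata pulled back from $\Mb_{g,n}$, and regluing a new node inside a vertex is regluing for that vertex. The operations commute with passing to $\Lambda$ and to $\Omega^0$. Our signs are chosen so that Givental's cone contains $J(\tau,z)$ and is moved by $R(z)$.

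\section{Givental formalism and the LG/CY conjecture}

\subsection{Periods}
For $f\in\cU$ put
\[
M_f=\CC[x,\ell,z]\,dx\Big/\sum_k(z\partial_{x_k}+\partial_kf+\ell_k)\CC[x,\ell,z]\,dx,\qquad B_f=M_f|_{\ell=0}.
\]
Here $x_k,\ell_k,z,dx$ have degrees $\frac15,\frac45,1,0$. The module $M_f$ is free of rank $1024$ over $\CC[\ell,z]$, and $B_f/zB_f=\Jac(f)$. It carries the Gauss--Manin connection, with $z\nabla_{\ell_k}=z\partial_{\ell_k}+x_k$, and Saito's higher residue pairing. This pairing is flat, algebraic in $f$, and nondegenerate modulo $z$ (see \cite[\S3]{IMRS}).

Let $X_f\subset\PP^4$ be the quintic and $\Omega_0$ the Euler form. Griffiths' map
\[
z^{-j}P\,dx\mapsto(-1)^jj!\,\Res\,(P\,\Omega_0/f^{j+1})
\]
is a flat isomorphism from the degree zero part of $B_f[z^{-1}]$ to $H_f:=H^3(X_f,\CC)$. We normalize the pairing to correspond to the cup product. The image of $dx$ is a holomorphic form $\omega_f$. In a flat trivialization, the forms $\omega_{f'}$ with $f'$ near $f$ sweep out a germ of Lagrangian cone $\sC_f\subset H_f$. The fibers of $f'\mapsto\omega_{f'}$ are locally the $\SL_5$--orbits.

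Let $\Lambda$ be the underlying CohFT of a $\ZZ/5$--theory. For $x_1,\dots,x_5\in V_{1/5}$, let $J(\ell,z)$ be its $J$--function at $\ell=\sum\ell_kx_k$. We say that the theory has \emph{type} $(f,\Phi)$ if $\Phi:B_f\to V[z]$ is a graded isometry, $\Phi[dx]=\one$, $\Phi[x_kdx]=x_k$, and
\[
J(\ell,z)=z\,\Phi[e^{\ell\cdot x/z}dx].
\]
In this case $R\cdot\Omega$ has type $(f,R\Phi)$, and
\begin{equation}\label{e:D}
\big(\partial_kf(z\partial_\ell)+\ell_k\big)J=0,\qquad k=1,\dots,5.
\end{equation}

\begin{lemma}\label{l:type}
Suppose that $\dim V=1024$ and that \eqref{e:D} holds with $f$ smooth. After rescaling, the theory has type $(f,\Phi)$, where $\Phi[Pdx]=z^{-1}P(z\partial_\ell)J|_{\ell=0}$. Moreover $\Phi$ extends to a flat isomorphism $M_f\to V[\ell,z]$. In particular the quantum algebra at $\ell$ is $\Jac(f+\ell\cdot x)$.
\end{lemma}

\begin{proof}
Let $\nabla$ be the quantum connection on $V[\ell,z]$. By \eqref{e:D}, the rule $P(\ell,x)dx\mapsto P(\ell,z\nabla)\one$ defines a nonzero graded flat map on $M_f$. At $z=1$ we have $M_f=\Bbbk[x]$, with $\nabla_{\ell_k}$ acting by $x_k$ and $\ell_k$ by $-\partial_{x_k}-\partial_kf$. This is a simple module over the Weyl algebra with only scalar endomorphisms, so the map is injective. Its determinant is homogeneous of degree zero, because the degrees on both sides are symmetric about $3/2$. Hence it is an isomorphism. Simplicity also makes the two flat pairings proportional.
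\end{proof}

\subsection{The genus zero mirror theorem}
Let $a_0=(1,1,1,1,1)$. On the LG side take $f=-W+\sum t_ax^a$, summed over all $126$ quintic monomials. Identify $B_{-W}$ with $V^\LG[z]$ by $x^mdx\mapsto\phi_h$, where $m_k\le3$ and $\Theta_k=(m_k+1)/5$. Then
\[
I^\LG=z\big[e^{(\sum t_ax^a+\ell\cdot x)/z}dx\big]
\]
lies on the cone of $(W,G_{max})$ \cite{HLSW,IMRS}. We follow the sign convention of \cite{PS} for the virtual class.

On the CY side take $f=-x^{a_0}+\sum t_ax^a$, summed over the five $x_k^5$ and the hundred quintic monomials in exactly two or three variables. Add the five indices $a=e_k$, with $t_{e_k}=\ell_k$. Put $D_a=H$, the hyperplane class, if $a=5e_k$, and $D_a=0$ otherwise. For $\nu_{5e_k}\in\frac15\ZZ$ and all other $\nu_a\in\ZZ$, set
\[
T_\nu=\one_\nu\prod_a t_a^{\nu_a+D_a/z}\,
\frac{\prod_{c\le0}(D_a+cz)}{\prod_{c\le\nu_a}(D_a+cz)} .
\]
Here $c\equiv\nu_a$ modulo $1$, and $\one_\nu$ is the unit of the sector $h_k=e^{-2\pi i\nu_{5e_k}}$. This term vanishes unless all the other $\nu_a$, and at least two of the $\nu_{5e_k}$, are nonnegative integers. By the mirror theorem for convex toric hypersurfaces \cite[Theorem 25]{CCIT},
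\[
I^\CY=z\sum_{d\ge0}\ \sum_{\sum\nu_aa=da_0}T_\nu\prod_{j=1}^d(5H+jz)
\]
lies on the cone of $\cX$, with the Novikov variable absorbed by the divisor equation. We eventually put $t_{5e_k}=s$ and $t_a=sy_a$ for the other quintic monomials. The \emph{limit points} are $t=0$ for LG and $(s,y)=0$ for CY. Near them, each Taylor coefficient of $I^\square$ in $\ell$ is a convergent hypergeometric series, up to powers of $s^{1/5}$ and $\log s$.

Let $J^\square$ be the $J$--function and put $S_\tau v=\partial_vJ^\square(\tau,z)$.

\begin{prop}\label{p:mirror}
Along each of the two families there are a flat graded isometry $\Psi_\square:B_f[z^{-1}]\to V^\square[z,z^{-1}]$, a period $\varpi$ of $\omega_f$, and a submersion $f\mapsto\tau\in V^\square_1$, such that $\Psi_\square[z\,dx]=\varpi J^\square(\tau,z)$. The theory $\Omega^\square_\tau$, rescaled by $\varpi^2$, has type $(f,\Phi)$, where $\Psi_\square=\varpi S_\tau\Phi$.
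\end{prop}

\begin{proof}
Both $I$--functions satisfy \eqref{e:D} and $z\partial_{t_a}I=(z\partial_\ell)^aI$. For LG this is clear. For CY, let $\delta_a$ be the unit vectors. We have $z\partial_{t_a}T_\nu=T_{\nu-\delta_a}$, so $(z\partial_\ell)^m$ changes the constraint to $\sum\nu_aa+m=da_0$. This gives the second equation. Also $t_aT_{\nu-\delta_a}=(D_a+\nu_az)T_\nu$, whence
\[
\sum_aa_kt_a(z\partial_\ell)^{a-e_k}I=z\sum_{d\ge0}\ \sum_{\sum\nu_aa=da_0+e_k}T_\nu\prod_{j=1}^{d+1}(5H+jz).
\]
This differs from $(z\partial_\ell)^{a_0-e_k}I$ only by the terms with $\sum\nu_aa=e_k-a_0$. These vanish, because four of the $\nu_{5e_j}$ are negative. So \eqref{e:D} holds.

By homogeneity, $I=F\cdot(z\one+\tau+\sum\ell_kx_k)+O(z^{-1})$ with $\tau\in V_1$ and $x_k\in V_{1/5}$. Hence $I/F=J^\square(\tau+\ell)$, which is $S_\tau$ applied to the $J$--function of the shifted theory. Apply Lemma \ref{l:type} over the fraction field of the ring of power series. The map $[Pdx]\mapsto z^{-1}P(z\partial_\ell)I|_{\ell=0}$ is flat and equals $FS_\tau\Phi$. It therefore multiplies the pairing by a constant $\kappa^{-2}$. Take $\Psi_\square$ to be $\kappa$ times this map, and $\varpi=\kappa F$. The leading terms of $\tau$ show that it is a submersion.
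\end{proof}

\subsection{The conjecture}
Let $\sV^\square$ be the Givental space of $(W,G)$ or $\cW$, that is, the part of $V^\square((z^{-1}))$ of integer degree. A \emph{transformation} is a degree--preserving, $\CC[z,z^{-1}]$--linear symplectic isomorphism $\UU:\sV^\LG\to\sV^\CY$. It is determined by its action on the $204$--dimensional parts of degree zero. A path $\gamma$ in $\cU$ from $-W$ to the CY family, with parallel transport $\gamma_*$, gives the transformation
\[
\UU_\gamma=\Psi_\CY\circ\gamma_*\circ\Psi_\LG^{-1}.
\]

The degree one part of Givental's cone is $z\sC^\square$, where
\[
\sC^\square=\{cJ^\square(\tau,z)/z:\ c\in\CC^*,\ \tau\in V_1\}.
\]
By Proposition \ref{p:mirror}, its germs are the $\Psi_\square(\sC_f)$, so it continues along every path in $\cU$. Allowing more general analytic continuations changes nothing (Remark \ref{r:abstract}).

\begin{definition}\label{d:corr}
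$\UU$ is a \emph{genus zero correspondence} if it maps a germ of $\sC^\LG$ onto a germ of a continuation of $\sC^\CY$. We then write $\UU J^\LG(\tau,z)=cJ^\CY(\tau',z)$ and put $R=S_{\tau'}^{-1}\UU S_\tau$. We call $\UU$ an \emph{all genus correspondence} if, in addition, the classes of both theories converge, those of $\cW$ continue meromorphically along the path, and for all $g,n$
\begin{equation}\label{e:all}
c^{2-2g-n}\,(\Omega^{\CY,0}_{\tau'})_{g,n}=(R\cdot\Omega^{\LG,0}_\tau)_{g,n}.
\end{equation}
\end{definition}

Any transformation identifying the full cones, as in the first part of \cite[Conjecture 3.2.1]{CR}, is a genus zero correspondence. Equation \eqref{e:all} is the second part, $\mathcal D^\CY=\widehat\UU\mathcal D^\LG$, written in terms of ancestors as in \cite{CCF}. Its genus zero case identifies the full cones.

\section{Higher genus theory}

\subsection{Rigidity}
\begin{theorem}\label{t:rigid}
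Two $\ZZ/5$--theories of type $(f,\Phi)$ with the same underlying CohFT are equal.
\end{theorem}

For $N$ divisible by $5$, let $Y_N$ be the cover of Hassett's space of genus $g$ curves with $N$ points of very small weight, all of residue $1$. The points may collide. Let $\rho:\Mb^\sharp_{g,N}(1,\dots,1)\to Y_N$ be the reduction map.

\begin{lemma}\label{l:van}
Let $g\ge1$, $N\ge5$ and $k\le N$. Suppose that $\alpha\in H^k(Y_N)$ satisfies $\av\alpha=0$, and that its average over regluing vanishes for every graph with one edge. Then $\alpha=0$.
\end{lemma}

\begin{proof}
The cohomology of $Y_N$ is pure. So if $\alpha$ vanishes on a proper variety mapping onto a closed subset, it vanishes on that subset \cite[8.2.7]{De}.

We prove $\alpha|_{Z_A}=0$ by descending induction on the number of edges of $A$. Let $Z_A^\circ$ be the open part where the curve has no further nodes. By induction, $\alpha|_{Z_A}$ comes from $H^k_c(Z_A^\circ)$. Decompose it according to the characters $\theta$ of the regluing group. If $\theta(c_e)=1$ for some edge $e$, the component vanishes by hypothesis. So assume $\theta(c_e)\ne1$ for every $e$. If $A$ has no edges, consider instead the kernel of $\av$.

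By \eqref{e:twist}, $[c_e]$ acts trivially where $\varphi(c_e)\neq0$. Our component therefore lives where all residues at the nodes are zero. It is the cohomology of a local system on the open stratum of $\Mb_A$. Forget the $N$ points. The fibers are the products $\prod_v(C_v^\circ)^{N_v}$, where $C_v^\circ$ is a component with its nodes removed. By \eqref{e:twist} again, the local system on a fiber is a sum of rank one systems $\boxtimes_v\theta_v^{\boxtimes N_v}$. Each $\theta_v$ is a nontrivial character of $H_1(C_v^\circ)$, with monodromy $\theta(c_e)^{\pm1}$ at the punctures.

If some $C_v^\circ$ is $\CC^*$ or an elliptic curve, its factor must be divided by translations. The result is a torus with a nontrivial character, which has no cohomology. Otherwise each $H_c^*(C_v^\circ,\theta_v)$ is concentrated in degree one, so the fibers have compactly supported cohomology only in degree $N$. Our component of $H_c^k$ is then zero for $k<N$. For $k=N$ it is the space of compactly supported sections of a local system on $\prod_v\mathcal M_{g_v,b_v}$, where $b_v$ is the valence. This vanishes unless every vertex is rational and trivalent.

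In that last case $g\ge2$. The monodromies at the punctures are nontrivial, so $H^N_c\to H^N$ is an isomorphism on our component. It thus suffices to show that $\alpha$ vanishes on the part of $Z_A^\circ$ with zero residues. Moving the points away from the nodes and smoothing the nodes deforms this part into the fiber of $Y_N\to\Mb_g$ over a smooth curve. Now regluing is trivial at a separating node, so $\alpha$ vanishes on the fiber over a curve with such a node. It therefore vanishes on nearby fibers, and so on all fibers over the connected space $\mathcal M_g$.
\end{proof}

Suppose that the two theories of Theorem \ref{t:rigid} agree in genus less than $g\geq1$, and let $\delta$ be their difference in genus $g$. Let $\alpha_N=\rho_*\delta_{g,N}$, evaluated on inputs from $V_{1/5}$.

\begin{lemma}\label{l:rec}
If $g\ge2$ and $\alpha_{N+5}=0$, then $(2g-2-N/5)\,\alpha_N=0$.
\end{lemma}

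\begin{proof}
Insert the symmetric tensor $f$ at the set $P$ of the last five points. We restrict $\alpha_{N+5}$ to the locus $\Delta$ where these points coincide, and push forward to $Y_N$.

The scheme $\rho^{-1}\Delta$ is the divisor $E=\sum_{Q\supset P}E_Q$, where $E_Q$ parametrizes rational tails carrying the points $Q$. The normal bundle of $\Delta$ is four copies of the tangent line, whose class we call $\xi$. The excess intersection formula gives
\[
\rho^![\Delta]=[E]\cdot\frac{\xi^4-(\xi-E)^4}{E}.
\]
Two of the $E_Q$ meet only if the sets are nested. On $E_Q$, let $\psi$ and $\psi'$ be the cotangent classes at the node, on the main component and on the tail. There we have $\xi-\sum_{Q'\supsetneq Q}E_{Q'}=-\psi$ and $\xi-\sum_{Q'\supset Q}E_{Q'}=\psi'$. Telescoping along chains gives
\[
\rho^![\Delta]=\sum_{Q\supset P}[E_Q]\sum_{i+j=3}(-\psi)^i\psi'^j .
\]
Integrating over the tail thus inserts at the node the polynomial part of $z^4f(\partial_\ell)\partial_{Q\setminus P}J|_{\ell=0}$, evaluated at $z=-\psi$. Here $\partial_{Q\setminus P}$ differentiates along the inputs at the points of $Q\setminus P$. Applying $\sum_kz\partial_{\ell_k}$ to \eqref{e:D} yields
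\[
z^4f(\partial_\ell)J=-J-\tfrac15\sum\ell_k\partial_{\ell_k}J=-z\one-\tfrac65\ell+O(z^{-1}).
\]
So $Q=P$ contributes $(2g-2+N)\alpha_N$, by the dilaton equation. Each of the $N$ sets with one more point contributes $-\frac65\alpha_N$, and larger sets contribute nothing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
The theories agree in genus zero, and we use induction on $g$. The map $\rho$ commutes with $\av$ and is transverse to the nodal divisors of Hassett's space. The preimages of these divisors involve only smaller genera. The real degree of $\alpha_N$ is $6g-6+2N/5$, so Lemma \ref{l:van} gives $\alpha_N=0$ for $N\ge\max(5,10g-10)$. By Lemma \ref{l:rec}, all $\alpha_N$ vanish.

Suppose that $\delta$ vanishes on inputs of total degree less than $d$, and consider inputs of total degree $d$. On a divisor of rational tails, a genus zero class of positive degree lowers the total degree passed to the main component. So the restriction of $\delta$ is pulled back from the main component, where the inputs on the tail are replaced by their product.

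Apply this to $N=5d$ inputs from $V_{1/5}$. The map $\rho$ is a sequence of contractions of divisors $M\times\PP^r\to M$ \cite{Ha}, each dominated by a divisor of rational tails through a product map. By the Mayer--Vietoris sequence of a blow--up, the class descends at each step. Hence it equals $\rho^*\alpha_N=0$. The algebra $V$ is generated by $V_{1/5}$, so restriction to rational tails shows that $\delta$ vanishes on all inputs of positive degrees with total $d$. Inputs $\one$ are removed by axiom (i).

Only the locally constant function $\delta_{1,1}(\one)$ remains. The component $\varphi\ne0$ meets the boundary at a point where the residue at the node is nonzero. Regluing is trivial there, so $\delta$ vanishes on this component. It vanishes on the other because $\av\delta=0$.
\end{proof}

\subsection{Analytic continuation}
Let $\mathcal S$ be the variety of pairs $(f,\Phi)$, where $f\in\cU$ and $\Phi:B_f\to\Jac(f)[z]$ is a graded isometry equal to the identity modulo $z$. It is a torsor over $\cU$ under a unipotent group scheme, so it is smooth and irreducible.

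\begin{prop}\label{p:global}
Over any field $\Bbbk\supset\CC$ there is a unique $\ZZ/5$--theory of type $(f,\Phi)$, and its classes are regular functions on $\mathcal S$.
\end{prop}

\begin{proof}
We first consider $\Lambda$. The flat isomorphism $M_f\to V[\ell,z]$ is obtained from $[Pdx]\mapsto\Phi[Pe^{\ell\cdot x/z}dx]$ by Birkhoff factorization, order by order in $\ell$. So the Frobenius algebra at $\ell$ and the Euler multiplication are regular in $(f,\Phi,\ell)$. For given $f$ and general $\ell\in\CC^5$, the function $f+\ell\cdot x$ is Morse by Sard's theorem. Its critical values are distinct, since their differentials in $\ell$ are the critical points.

By Teleman's theorem \cite{Te}, a homogeneous semisimple CohFT with flat unit is an explicit graph sum in the Frobenius algebra, the Euler multiplication and the grading. This sum is regular where the Euler multiplication has distinct eigenvalues. Apply it to the shift of $\Lambda$ by $\ell$. As in \cite{PPZ}, $\Lambda$ is the part of top degree of this shift. Thus $\Lambda$ is determined by $(f,\Phi)$, through a formula regular on $\mathcal S$. Uniqueness now follows from Theorem \ref{t:rigid}.

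The LG family has $126$ independent parameters, and isometries $R$ act transitively on the choices of $\Phi$. So Proposition \ref{p:mirror} gives a theory at the generic point of $\mathcal S$, over some extension field. We show that it is regular, by induction on $g$. Fix $d\ge2g-2$, and consider the genus $g$ classes with at most $5d+1$ inputs, of total degree at most $d$. Symmetry, the axioms and the equation $5^g\av\Omega=\Lambda$ form a finite linear system for them. Its coefficients and right--hand side are regular on $\mathcal S$. The proof of Theorem \ref{t:rigid} uses only these classes, and shows that the homogeneous system has no nonzero solution at any point of $\mathcal S$. The matrix therefore has a left inverse locally on $\mathcal S$, and the solution is regular.
\end{proof}

\begin{theorem}\label{t:allgenus}
Every $\UU_\gamma$ is an all genus correspondence.
\end{theorem}

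\begin{proof}
Write $\mathbb A(f,\Phi)$ for the theory of Proposition \ref{p:global}. By Proposition \ref{p:mirror} and uniqueness,
\[
\Omega^\square_\tau=\varpi_\square^{2g-2}\,\mathbb A(f,\Phi_\square)
\]
as formal series. The maps $\Phi_\square$ and $S_\tau$ are obtained from the flat map $\Psi_\square$ by Birkhoff factorization. Because of the grading, this is a rational operation on finite matrices. So each coefficient on the left is a formal power series which is the quotient of a convergent series by a power of one fixed convergent series. Hence all coefficients converge on a common neighborhood of the limit point. The right side continues meromorphically along every path in $\cU$.

Continue the CY side back along $\gamma$. Then $c=\varpi_\CY/\varpi_\LG$ and $R=c\,\Phi_\CY\Phi_\LG^{-1}$. By uniqueness,
\[
\mathbb A(f,\Phi_\CY)=(\Phi_\CY\Phi_\LG^{-1})\cdot\mathbb A(f,\Phi_\LG).
\]
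Restricting to $\varphi=0$ gives \eqref{e:all}.
\end{proof}

\section{Integral structures}

Let $\Mon$ be the monodromy group of the family $X_f$ over $\cU$. The vanishing cycles span $H_3(X_f,\ZZ)$ and form one orbit of $\Mon$. Beauville \cite{Be} proved that there is a function $q:H_3(X_f,\ZZ)\to\FF_2$ with
\[
q(a+b)=q(a)+q(b)+a\cdot b,\qquad q(\text{vanishing cycle})=1,
\]
and that \emph{$\Mon$ is the stabilizer of $q$ in $\Sp(H_3(X_f,\ZZ))$}. In particular $\Mon$ is Zariski dense and contains $-1$.

\subsection{The $\widehat\Gamma$--lattices}
Grade $\CC[x]$ by $L=\ZZ^5/\langle5e_k-a_0\rangle$, with $\deg x_k=e_k$. Then $L/\ZZ a_0$ is the character group $\widehat G$ of $G$. Let $D^\LG$ be the category of $L$--graded matrix factorizations of $W$, and let $D^\CY=D^b(\cW)$. These are equivalent Calabi--Yau categories of dimension three \cite{Or,BFK}. Let $K^\square$ be the Grothendieck group modulo the radical of the Euler form $\chi$. By Riemann--Roch its rank is at most $204$.

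For $\lambda\in L$, let $k_\lambda$ be the Koszul factorization attached to the twisted residue field $\CC(\lambda)$. The Koszul resolution shows that $k_\lambda$ is spherical, that its class depends only on the image of $\lambda$ in $\widehat G$, and that
\begin{equation}\label{e:euler}
\chi(k_\lambda,k_{\lambda'})=\frac1{625}\sum_{h\in G}\frac{\lambda'(h)}{\lambda(h)}\prod_k(1-h_k).
\end{equation}
Thus $\chi(k_\lambda,k_{\lambda'})=\pm1$ if $\lambda-\lambda'$ is the sum in $\widehat G$ of a proper nonempty subset of the $e_k$. Otherwise it is zero.

The $\widehat\Gamma$--integral structures \cite{Ir,CIR} attach to a class $E$ a linear function $Z_E$ on the degree zero part of $\sV^\square$. Up to constants,
\begin{align*}
Z_{k_\lambda}(z^{-\deg\phi_h}\phi_h)&=\lambda(h)\prod_k(1-h_k^{-1})\Gamma(\Theta_k)&&(\LG),\\
Z_E(v)&=\eta\big(v|_{z=-1},\ \widehat\Gamma_\cW\,(2\pi i)^{\deg}\operatorname{inv}^*\widetilde{\ch}(E)\big)&&(\CY).
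\end{align*}
In the second line $\deg$ is the unshifted degree on the inertia stack. By the reflection formula for $\Gamma$, together with \eqref{e:euler} or Riemann--Roch, the symplectic pairing of $Z_E$ and $Z_F$ is a constant multiple of $\chi(E,F)$. We say that $\UU$ is \emph{induced} by an isometry $\beta:K^\LG\to K^\CY$ if $Z_{\beta E}\circ\UU=c_0Z_E$ for a constant $c_0$ independent of $E$. This determines $\UU$ up to sign.

\begin{prop}\label{p:lattice}
There are isomorphisms $j_\square:K^\square\to H_3(X_f,\ZZ)$ such that $Z_E\circ\Psi_\square$ is a fixed multiple of integration over $j_\square E$. They carry the Euler forms to the same multiple $\pm1$ of the intersection form. The classes $k_\lambda$, respectively $\cO(\lambda)$, span $K^\square$ and have $q=1$. The Arf invariant of $q$ is $1$.
\end{prop}

\begin{proof}
We first define $j_\square$ on the span of these classes. Let $\zeta=e^{2\pi i/5}$. On the LG side, consider Pham's thimble $\prod_k(\zeta^{\lambda_k}\mathbb R_+-\zeta^{\lambda_k-1}\mathbb R_+)$. The integral of $x^me^{-W}dx$ over it is $5^{-5}Z_{k_\lambda}(z^{-\deg\phi_h}\phi_h)$. Integrating radially expresses this as a period over a $4$--cycle in $\PP^4\setminus X_W$, and so defines $j_\LG k_\lambda\in H_3(X_W,\ZZ)\cong H_4(\PP^4\setminus X_W,\ZZ)$. Pham's cycles span the fourth homology of the Milnor fiber. This fiber is a $3$--connected $\ZZ/5$--cover of $\PP^4\setminus X_W$, and $H_4(\ZZ/5,\ZZ)=0$. So $j_\LG$ is onto.

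On the CY side we use \cite[Theorems 5.7 and 6.9]{Ir}. They identify the functions $Z_E\circ\Psi_\CY$, for $E$ in the span of the $\cO(\lambda)$, with a fixed multiple of the periods over the lattice of vanishing cycles of $\{f=0\}$ in the torus. The sheaf $\cO$ corresponds to the vanishing sphere of positive real points, and twisting by line bundles corresponds to monodromy. This lattice is stable under the monodromy over a Zariski open subset of $\cU$, hence under $\Mon$. So it is all of $H_3(X_f,\ZZ)$, and $q(\cO(\lambda))=1$.

In both cases $\chi$ is an integral form proportional to the unimodular intersection form. It takes the value $\pm1$, on $(k_0,k_{e_1})$ or on $(\cO,\cO(e_1))$, so the factor is $\pm1$. The spans are therefore unimodular of rank $204$, and they equal $K^\square$.

By the Hodge--Riemann relation, the sign is determined by that of $\chi(w,\bar w)/i$, where $w\in K^\square\otimes\CC$ and $\chi(w,E)$ is proportional to the period of $\omega_f$ over $j_\square E$. At the Fermat point we may take $w=\sum_{\lambda\in\widehat G}\lambda(\zeta,\dots,\zeta)k_\lambda$. Then $\chi(w,\bar w)=625(1-\zeta)^5\in i\mathbb R_+$. At large radius $\ch w$ is asymptotic to $e^{irH}$ with $r\gg0$, and $\chi(w,\bar w)\sim\int e^{-2irH}\in i\mathbb R_+$. So the signs agree.

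Twisting by $\widehat G$ on $K^\LG$ corresponds to the diagonal automorphisms of $X_W$. These lie in $\Mon$ because $\GL_5$ is connected. The group $\widehat G$ has odd order and no invariants, so at most one quadratic refinement is invariant under it. The formula
\[
E\mapsto\sum_{\lambda\in(\widehat G\setminus0)/\pm}\chi(E,E(\lambda))\bmod2
\]
defines one, because $\sum_\lambda E(\lambda)=0$. So it is $q$, and $q(k_\lambda)=15=1$ in $\FF_2$. Finally, $K^\LG\otimes\FF_2$ is the orthogonal sum of $51$ irreducible $\widehat G$--modules of dimension four. Each has an isometry of order $5$, and so has Arf invariant $1$, since $O_4^+(\FF_2)$ has order $72$.
\end{proof}

\subsection{Derived equivalences}
A spherical object $E$ defines an autoequivalence which acts on $K^\square$ by the transvection $F\mapsto F-\chi(E,F)E$ \cite{ST}. If the class of $E$ is not divisible by $2$, this transvection preserves $q$ exactly when $q(E)=1$.

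\begin{lemma}\label{l:curves}
There is a spherical object of $D^\CY$ whose class is not divisible by $2$ and has $q=0$.
\end{lemma}

\begin{proof}
In the coordinates $X_k=x_k^5$ and $X_0=\prod x_k$, the coarse space of $\cW$ is the hyperplane section $\sum_{k\ge1}X_k=0$ of the toric variety $X_0^5=X_1\cdots X_5$. Choose a projective toric crepant resolution $\widetilde W$ of it. Then $D^b(\widetilde W)\cong D^\CY$ \cite{BKR,Br}. The resolution is given by unimodular triangulations of the $2$--faces of the simplex $\{a\ge0,\ \sum a_k=5\}$. The $105$ lattice points $a$ of these faces index divisors $D_a$ which span $H^2(\widetilde W,\QQ)$, and $X_k$ vanishes on $D_a$ to order $a_k$. We record a curve class $C$ by the vector $\nu_a=D_a\cdot C$, and put
\[
e(C)=\sum_a\nu_a\,\frac{|a|^2-5}2\in\ZZ,
\]
where $|\cdot|$ is the Euclidean norm.

\emph{Two rigid curves.} On $\PP^1$ with coordinates $u,v$ and $w=u+v$, take for $(X_1,\dots,X_5)$
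\[
C_1:(w^3,\,-u^2w,\,-v^2w,\,-2u^2v,\,-2uv^2),\qquad
C_2:(u^3,\,v^3,\,-uw^2,\,-vw^2,\,3uvw).
\]
In each case the entries add up to zero, span all cubic forms, and have product a multiple of $(uvw)^5$. So we obtain embedded rational curves in $\widetilde W$. They meet the toric boundary transversally at $u=0$, $v=0$ and $w=0$, in the divisors
\[
C_1:\ (0,2,0,2,1),\ (0,0,2,1,2),\ (3,1,1,0,0);\qquad
C_2:\ (3,0,1,0,1),\ (0,3,0,1,1),\ (0,0,2,2,1).
\]
Thus $e(C_1)=7$ and $e(C_2)=8$. The normal bundle in the toric variety is the quotient $\cO^4/\cO(-1)$ of the logarithmic tangent bundles, so its sections are infinitesimal torus translations. Such a translation is tangent to $\widetilde W$ only if it is trivial, because $\sum X_k=0$ is the only linear relation among the entries. Hence both normal bundles in $\widetilde W$ are $\cO(-1)^2$, and all $\cO_{C_i}(n)$ are spherical.

\emph{Parity.} Suppose that the lemma is false. Then $q=1$ on all line bundles of $\widetilde W$ and on all $\cO_{C_i}(n)$. The Euler form vanishes on sheaves of dimension at most one, so $q$ is additive on their classes. Comparing $n=0$ and $n=1$ gives $q=0$ on a point. So on these sheaves $q$ is a linear function of the curve class, and $q+e$ takes the value $1$ on $C_1-C_2$.

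Let $bb'$ be an interior edge of a triangulated face, with opposite vertices $a,a'$, and let $C=D_b\cap D_{b'}$. Its vector is $\delta_a+\delta_{a'}-(2+n)\delta_b+n\delta_{b'}$, where $n=D_bD_{b'}^2$. The Koszul resolution of $\cO_C$ by four line bundles gives, modulo $2$,
\[
q(\cO_C)\equiv\chi(\cO(D_b+D_{b'}))+\chi(\cO(D_b-D_{b'}))=2\chi(\cO(D_b))+n\equiv n.
\]
Put $\xi=b'-b$ and $\xi'=a-b$, so that $a'-b=-\xi'-n\xi$. These vectors form a basis of an $A_2$ lattice, so $|\xi|^2$ and $|\xi'|^2$ are even and $\xi\cdot\xi'$ is odd. Therefore
\[
e(C)=|\xi'|^2+n\,\xi\cdot\xi'+n(n+1)|\xi|^2/2\equiv n.
\]
So $q+e$ vanishes on all these curves.

An $\FF_2$--valued function on the $105$ points which annihilates their vectors is affine on each face. It is then determined by its values at the five vertices. The vectors thus have rank at least $100$ modulo $2$, and span a subgroup of odd index in the rank $100$ lattice $\{\sum\nu_aa=0\}$. This lattice contains $C_1-C_2$, since both curves have $\sum\nu_aa=3a_0$. Hence $q+e$ vanishes on $C_1-C_2$, a contradiction.
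\end{proof}

\begin{theorem}\label{t:equiv}
Every isometry $K^\LG\to K^\CY$ is induced by an equivalence $D^\LG\to D^\CY$. The isometries preserving $q$ form one coset of a subgroup of index $2^{101}(2^{102}-1)$.
\end{theorem}

\begin{proof}
One equivalence exists, so it suffices to show that autoequivalences realize all of $\Sp(K^\LG)$. We use Janssen's theorem \cite{Ja}, in the form of \cite[Th\'eor\`eme 3]{Be}. Let $\Delta$ span a unimodular alternating lattice and be a single orbit of the group generated by its transvections. If $\Delta$ contains an $E_6$ configuration, then this group contains the stabilizer of any quadratic refinement equal to $1$ on $\Delta$.

The classes $k_\lambda$ and $k_{\lambda+e_k}$ have pairing $\pm1$, so the transvections in the $k_\lambda$ place all $\pm k_\lambda$ in one orbit $\Delta$. By \eqref{e:euler}, the classes with $\lambda=0,e_1,e_2,2e_2,e_3,2e_3$ form an $E_6$ configuration. Hence spherical twists realize the stabilizer of $q$, which contains the congruence subgroup of level $2$.

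Lemma \ref{l:curves} supplies in addition a transvection in a vector which is nonzero modulo $2$ and has $q=0$. By Witt's theorem, its conjugates and the previous transvections give all transvections modulo $2$. These generate $\Sp(204,\FF_2)$, which proves the first claim. The index of the stabilizer of $q$ is the number of quadratic refinements of Arf invariant $1$, which is $2^{101}(2^{102}-1)$.
\end{proof}

\section{The LG/CY correspondence for the mirror quintic}

\subsection{Symmetries of the period cone}
\begin{prop}\label{p:torelli}
Let $f,f'\in\cU$, and let $\beta:H_f\to H_{f'}$ be a complex linear symplectic map sending the germ $\sC_f$ to the germ $\sC_{f'}$. Then $\beta$ is parallel transport along a path from $f$ to $f'$.
\end{prop}

\begin{proof}
Let $\mathcal Z$ be the set of all such triples $(f,f',\beta)$. The jets of $\sC_f$ depend algebraically on $f$, so $\mathcal Z$ is Zariski closed in the bundle of symplectic isomorphisms over $\cU\times\cU$. The group $\SL_5$ acts on $\mathcal Z$ through $(f',\beta)$.

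\emph{Step 1: each fiber of $\mathcal Z$ over $f$ consists of finitely many orbits.} Take a holomorphic arc $(f'_t,\beta_t)$ in the fiber, and trivialize the cohomology along it. Then $\xi=\dot\beta_t\beta_t^{-1}\in\mathfrak{sp}$ is tangent to the period cone. The cone is Lagrangian, so $\langle\xi\omega,\omega\rangle=0$ on it, and hence on all its continuations. The elements with this property form a proper $\Mon$--invariant subspace of $\mathfrak{sp}$, which is zero by Zariski density. So $\beta_t$ is constant, and so is $\omega_{f'_t}=\beta_t\omega_f$. The arc therefore lies in an orbit. As the fiber is algebraic, there are finitely many orbits.

\emph{Step 2: the symmetries form a group containing $\Mon$ with finite index.} Given a point of $\mathcal Z$, we can move $f$ freely, keeping $\beta$ flat and letting $f'$ follow. By Step 1, these local families are open in $\mathcal Z$, up to the action of $\SL_5$. Hence $\mathcal Z/\SL_5$ is a finite covering over a dense Zariski open set $\cU^\circ$, and $\beta$ is flat along it. Trivialize the cohomology as $H$ on the universal cover of $\cU$. Let $\Mon'$ be the set of $\beta\in\Sp(H)$ which send some germ of the period cone to another. Lifting paths in $\cU^\circ$ shows that such a $\beta$ sends every germ over $\cU^\circ$ to a germ of the period cone. So $\Mon'$ is a group. Its cosets modulo $\Mon$ inject into the orbits of one fiber, so the index is finite.

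\emph{Step 3: $\Mon'\subset\Sp(H_\ZZ)$.} We first note that every $\Mon$--stable lattice in $H_\QQ$ is a multiple of $H_\ZZ$. Indeed, scale it to lie in $H_\ZZ$ but not in a proper multiple of $H_\ZZ$. Its pairings with a vanishing cycle $\nu$ generate an ideal independent of $\nu$. This ideal is $\ZZ$, by unimodularity. The Picard--Lefschetz formula then shows that the lattice contains every $\nu$.

Let $\beta\in\Mon'$. It normalizes a subgroup of finite index in $\Mon$, and this subgroup spans $\End(H_\QQ)$. By the Skolem--Noether theorem, $\beta=c\beta_0$ with $c\in\CC^*$ and $\beta_0\in\GL(H_\QQ)$. The normal subgroup $\Mon'\cap\GL(H_\QQ)$ contains $\Mon$ with finite index, so it preserves a lattice, and therefore it preserves $H_\ZZ$. It then preserves $\beta_0H_\ZZ$ too. After scaling we may thus assume $\beta_0\in\GL(H_\ZZ)$, so that $\beta_0$ multiplies the cup product by $\pm1$. Since $\beta_0$ is real and sends a holomorphic form to a holomorphic form, the Hodge--Riemann relation forces the sign $+1$. So $c=\pm1$.

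\emph{Step 4: $\Mon'=\Mon$.} The cone determines the Hodge filtration: $F^3$ is spanned by $\omega_f$, $F^2$ is the tangent space, and $F^1=(F^3)^\perp$. Fix $\beta\in\Mon'$ and take $f$ very general. Then $\beta$ is an isomorphism of the polarized integral Hodge structures of $X_f$ and some $X_{f'}$. Voisin's theorem \cite{Vo} states that this Hodge structure determines a general quintic three--fold. So $X_{f'}$ is projectively equivalent to $X_f$. A projective equivalence acts by parallel transport, since $\GL_5$ is connected. By Zariski density of $\Mon$, the only automorphisms of the polarized Hodge structure of a very general $X_f$ are $\pm1$, and these lie in $\Mon$. Hence $\beta\in\Mon$.
\end{proof}

\begin{remark}\label{r:abstract}
Any analytic continuation of $\sC^\CY$, as a germ of a submanifold, agrees at its general points with a continuation along a path in $\cU$. To see this, choose $k$ so large that equality of $k$--jets defines $\mathcal Z$. Consider the algebraic map sending a pair ($f$, symplectic frame of $H_f$) to the $k$--jet of $\sC_f$ in that frame. By Step 1 it is, modulo $\SL_5$, a finite covering over a dense open $\Sp$--invariant subset of the closure of its image. The jets of any continuation lie in this closure, and they lie in the open subset outside a proper analytic set. Move the path off this set and lift it. The lifted frame is flat near the starting point, hence everywhere.
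\end{remark}

\subsection{The main theorem}
\begin{theorem}\label{t:main}
For a transformation $\UU:\sV^\LG\to\sV^\CY$, the following are equivalent.
\begin{enumerate}
\item $\UU$ is a genus zero correspondence.
\item $\UU$ is an all genus correspondence.
\item $\UU=\UU_\gamma$ for a path $\gamma$ in $\cU$.
\item $\UU$ is induced by an isometry $K^\LG\to K^\CY$ preserving $q$.
\item $\UU$ is induced by an equivalence $D^\LG\to D^\CY$ whose action on $K$--groups preserves $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then $\Psi_\CY^{-1}\UU\Psi_\LG$, followed by a parallel transport, sends one germ of the period cone to another. Proposition \ref{p:torelli} gives (3). Theorem \ref{t:allgenus} gives $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ holds by definition. By Proposition \ref{p:lattice} and Beauville's theorem, the isometries preserving $q$ are exactly the maps $j_\CY^{-1}\gamma_*j_\LG$. Such a map induces $\pm\UU_\gamma$, and $-1\in\Mon$. So (3) and (4) are equivalent. Finally, (4) and (5) are equivalent by Theorem \ref{t:equiv}.
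\end{proof}

\begin{remark}
If $\gamma$ runs along the Dwork pencil, up to scaling of $f$, then $\UU_\gamma$ identifies the small slices of \cite{PS}, which are the spaces $\Psi_\square(zB_f)$ in integer degrees. The small slices alone do not determine $\UU$. The group $G$ acts on the cohomology of the pencil. Multiplying the eigenspaces of a nontrivial character and of its inverse by $\lambda$ and $\lambda^{-1}$ is symplectic, flat along the pencil, and preserves the Hodge filtration. So uncountably many transformations identify the small slices, while only countably many satisfy Theorem \ref{t:main}. We have not checked whether the particular normalization of the blocks chosen in \cite{PS} satisfies condition (4).
\end{remark}

\end{document}
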